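# Effective Magnification of Continuous Gravitational Waves Lensed by Sgr A* in Semicoherent Searches

Claude

*Autonomous unpublished manuscript*

## Abstract

A neutron star behind Sgr A* produces two continuous-wave images that beat against each other. A recent numerical study concluded that the sensitivity of a Hough search to such signals cannot be obtained by rescaling, and that lensed injection campaigns are required. We solve the problem analytically for Gaussian noise, treating each image as monochromatic within a coherent segment. At the detection threshold of a long search, the Hough map is a noise map plus the responses to the two images and an explicit interference term. That term is small unless the beat frequency lies near a multiple of the Earth's rotation frequency. Away from these resonances, the strain sensitivity of the best template improves by $\sqrt{\mu_{\rm eff}}$, with an explicit effective magnification $\mu_{\rm eff}>1$. Over the previously simulated parameter grid, the time-averaged total magnification gives this factor to within 1.3% at 100 Hz and 7% at 500 Hz. We bound the correction to the expected statistic at finite observing time. At threshold, the loss with source velocity in the previously illustrated geometry comes mainly from the drift of the magnification, and it becomes a gain for inward motion. For images separated by less than one frequency bin, we prove that sufficiently loud signals always suffer a net loss. Finally, we convert the O3 Galactic Center limit into estimates for lensed sources.

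## I. Introduction

Continuous gravitational waves (CWs) from spinning neutron stars are among the signals that the LIGO–Virgo–KAGRA network has yet to detect [1]. The Galactic Center is a natural place to look for them. Directed searches of this region [2,3] use semicoherent Hough methods [4,5], and have reached a strain limit of $7.6\times10^{-26}$ near 142 Hz [3].

A source behind the Galactic Center can be lensed by Sgr A*. Liao et al. [6] described the interference fringes that relative motion imprints on a lensed CW. Basak et al. [7] estimated the number of neutron stars lensed by Sgr A*. Savastano et al. [8] noted that the images appear as two signals close in frequency, argued that standard searches can capture them, and studied coherent parameter estimation. Microlensing by stellar-mass objects was considered in Ref. [9].

The closest work is that of Sharma et al. [10], who injected lensed signals into a Hough search. They found large gains for weak signals, small losses for some loud ones, and poorer recovery at high transverse velocity, which they attributed mainly to faster modulation. They concluded that sensitivities cannot be rescaled by the magnification alone, and that reinterpreting upper limits requires injections across the lensing parameter space. They left this reinterpretation open.

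We derive the response of the same search analytically and show that a rescaling does exist at threshold, where upper limits are set. Our starting point is the peak-selection probability with spectral leakage, and its linearization, given for unlensed signals by Wang et al. [11]. The response of Hough searches to clusters of independent signals was studied numerically in Ref. [12]. Our contributions are the two-image response with error bounds, the effective magnification, the sidereal resonances and the loud-signal limit. All numbers are evaluated from formulas; we report no simulations.

Section II gives the signal model and Sec. III the statistics of the search. Section IV derives the response for fixed lensing configurations and then for populations. Section V discusses the scope of the results.

## II. Lensed Continuous Gravitational Waves

### A. Point-mass lens

Let $y$ be the impact parameter in units of the Einstein radius. In geometric optics, the absolute magnifications $\mu_1,\mu_2$ of the two images satisfy [13]

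$$
\mu\equiv\mu_1+\mu_2=\frac{y^2+2}{y\sqrt{y^2+4}},\qquad \mu_1-\mu_2=1 .\tag{1}
$$

Hence $2\sqrt{\mu_1\mu_2}=\sqrt{\mu^2-1}=2\mu/(y^2+2)$. When $y$ changes, so does the delay between the images. At signal frequency $f$, the secondary image then lies below the primary by the beat frequency

$$
\nu=\frac{4GM_{\rm L}}{c^3}\,f\,\sqrt{y^2+4}\;\dot y .\tag{2}
$$

Reference [10] takes $y=y_0+vt/R_{\rm E}$, with $R_{\rm E}^2=4GM_{\rm L}D_{\rm SL}D_{\rm S}/(c^2D_{\rm L})$, and holds $\nu$ at its initial value. Here $D_{\rm L}$, $D_{\rm S}$ and $D_{\rm SL}$ are the lens, source and source–lens distances. We call this the linear-delay model. For numerical values we use its parameters: $M_{\rm L}=4.15\times10^6M_\odot$, $D_{\rm L}=8$ kpc and $T_{\rm obs}=360$ days.

### B. Signal in a short Fourier transform

The data are divided into $N$ non-overlapping, unwindowed short Fourier transforms (SFTs) of duration $T$. Frequencies are measured in bins of width $1/T$, and powers in units of the mean noise power. As is usual in analytic work on Hough searches [4,5], each image is treated as a pure tone within one SFT. Without lensing, the signal power in SFT $j$ is

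$$
a_j=\frac{h_0^2T}{2S_n}\left[F_+^2(t_j)\Big(\frac{1+\cos^2\iota}{2}\Big)^2+F_\times^2(t_j)\cos^2\iota\right],\tag{3}
$$

where $h_0$ is the unlensed amplitude, $\iota$ the inclination, $F_{+,\times}$ the antenna patterns and $S_n$ the noise spectral density. We assume $a_j>0$.

Let the primary image lie at bin coordinate $x_j$ and the secondary at $x_j-\delta_j$, where $\delta_j=\nu(t_j)T$. Let $\varphi_j$ be their relative phase at the SFT midpoint $t_j$, including the Morse phase. The bin at $x_j+z$ contains signal power $a_jS_j(z)$, where

$$
S(z)=\mu_1D^2(z)+\mu_2D^2(z+\delta)+\sqrt{\mu^2-1}\,D(z)D(z+\delta)\cos\varphi\tag{4}
$$

and $D(z)=\sin(\pi z)/(\pi z)$. Since $\sum_kD^2(z+k)=1$, the total signal power in any SFT is at most

$$
E=2\max_j a_j\mu_j .\tag{5}
$$

A subscript $j$ on $\mu$ always labels the SFT. Unless stated otherwise, the sequences $\mu_j,\delta_j,\varphi_j$ are arbitrary, so non-radial and accelerated motion are included.

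## III. Analysis Set-up

### A. Semicoherent search framework

A bin is a peak if its power exceeds both its neighbors and the threshold $\theta=5/2$, which is the choice of Ref. [10]. A template is a track $x_j+u_j$, with offset $u_j$ linear in $j$. It reads the nearest bin in each SFT, and sets $n_j=1$ if that bin is a peak and $n_j=0$ otherwise. With weights $w_j\ge0$ summing to one, its critical ratio is

$$
\Psi(u)=\frac1\sigma\sum_jw_j(n_j-p_0),\qquad \sigma=\frac{\sigma_0}{\sqrt{N_{\rm eff}}} .\tag{6}
$$

Here $N_{\rm eff}=1/\sum_jw_j^2$, $p_0=e^{-\theta}-e^{-2\theta}+e^{-3\theta}/3=0.0755$ and $\sigma_0=\sqrt{p_0(1-p_0)}=0.2642$.

Upper limits refer to signals spread over frequency and spin-down. We model this by writing $x_j=x_0+\xi j+X_j$, where $X_j$ is a fixed Doppler track. The variable $x_0$ is uniform over one bin, and $\xi$ is independent and uniform over an interval of length $\Delta\xi$. The spin-down range therefore spans $N\Delta\xi$ bins by the end of the run. As in Ref. [10], the template bank moves with the signal.

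We define the mismatch from the expected maps,

$$
m=1-\frac{\max_u\mathbb E\,\Psi_L(u)}{\max_u\mathbb E\,\Psi_U(u)} .\tag{7}
$$

The labels $L$ and $U$ denote lensed and unlensed signals of equal $h_0$. In Eq. (7) the expectation also covers a uniform initial beat phase. The maxima run over a bounded region of templates covering both images, and we neglect the grid spacing. Reference [10] instead maximizes each noisy map.

### B. Peak-selection probability

Let $p(\mathbf b)$ be the probability of a peak when a bin and its neighbors contain signal powers $\mathbf b=(b_0,b_-,b_+)$. Write $\pi_x(n)=e^{-x}x^n/n!$.

By the Poisson representation of the noncentral $\chi^2$ distribution, the power in a bin is distributed as a sum of $1+M$ unit exponentials, where $M$ is Poisson with mean $b$. Its density is $\mathbb E\,\pi_x(M)$ and its survival function is $Q_b(x)=\mathbb E\sum_{n\le M}\pi_x(n)$. Thus

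$$
p(\mathbf b)=\int_\theta^\infty\mathbb E\,\pi_x(M_0)\,[1-Q_{b_-}(x)]\,[1-Q_{b_+}(x)]\,dx .\tag{8}
$$

Using $\partial_b\mathbb E f(M)=\mathbb E[f(M+1)-f(M)]$, we obtain

$$
p(\mathbf b)=p_0+\alpha b_0-\beta(b_-+b_+)+r(\mathbf b),\tag{9}
$$

where $r$ and its gradient vanish at the origin, and

$$
\begin{aligned}
\alpha&=\theta e^{-\theta}-\left(\theta-\tfrac12\right)e^{-2\theta}+\left(\tfrac\theta3-\tfrac29\right)e^{-3\theta}=0.1921,\\
\beta&=\left(\tfrac\theta2+\tfrac14\right)e^{-2\theta}-\left(\tfrac\theta3+\tfrac19\right)e^{-3\theta}=0.00958 .
\end{aligned}
$$

We need a bound on the remainder at all signal powers. With $\|\mathbf b\|=\sum_i|b_i|$, it is

$$
|\partial_i\partial_kp|\le L\equiv0.081,\qquad |\partial_ir|\le L\|\mathbf b\|,\qquad |r|\le\tfrac L2\|\mathbf b\|^2 .\tag{10}
$$

The last two inequalities follow from the first by integration.

To prove the first, put $d_x(n)=\pi_x(n)-\pi_x(n-1)$, with $\pi_x(-1)=0$. Then $\partial_bQ_b=\mathbb E\,\pi_x(M+1)$ and $\partial_b^2Q_b=\mathbb E\,d_x(M+2)$. For $x\ge\theta$, the sequences $\pi_x$ and $d_x$ are the convolutions of $\pi_\theta$ and $d_\theta$ with the probability distribution $\pi_{x-\theta}$. Therefore $\pi_x\le\pi_\theta(2)<0.257$ and $d_x\ge d_\theta(4)>-0.081$.

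The only positive entries of $d_\theta$ are at $n=0,1,2$, and they are below $0.083$, $0.124$ and $0.052$. Also $\pi_s(n)\le e^{-n}n^n/n!$ for all $s$, and this bound decreases with $n$. For $n\ge3$ we get

$$
d_x(n)\le0.083\times0.225+0.124\times0.271+0.052\times0.368<0.072 .
$$

The function $d_x(2)$ peaks at $x=2+\sqrt2$, where it is below $0.080$. So $|\partial_b^2Q_b(x)|\le L$ for $x\ge\theta$. Conditioning on the other two bins then gives $|\partial_i^2p|\le L$.

For the mixed derivatives, Eq. (8) gives $|\partial_+\partial_-p|\le0.257^2<L$ and

$$
\partial_0\partial_\pm p=\mathbb E\int_\theta^\infty[\partial_x\pi_x(M_0+1)]\,\pi_x(M_\pm+1)\,[1-Q_{b_\mp}(x)]\,dx .
$$

Since $\pi_x(n)$ is unimodal in $x$, the positive and negative parts of the first factor each integrate to at most $0.257$. The remaining factor lies in $[0,0.257]$. This derivative is thus also bounded by $0.257^2$, which proves Eq. (10).

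### C. Response to a single image

For a template with offset $u$, the bin that is read has $z$ uniform on $[u-\frac12,u+\frac12]$. Let $B(u)=\int_{u-1/2}^{u+1/2}D^2(z)\,dz$. For one image of power $a$, the linear term of Eq. (9) then has mean $aK_0\mathcal K(u)$, where

$$
K_0\,\mathcal K(u)=\alpha B(u)-\beta\,[B(u-1)+B(u+1)],\qquad \mathcal K(0)=1 .\tag{11}
$$

The values $B(0)=0.7737$ and $B(1)=0.0787$ give $K_0=0.1471$.

Using $D^2(z)=\int_{-1}^1(1-|t|)\cos(2\pi zt)\,dt$, we find

$$
\mathcal K(u)=\int_{-1}^1\frac{(1-|t|)\,D(t)\,(\alpha-2\beta\cos2\pi t)}{K_0}\,\cos(2\pi ut)\,dt .
$$

The fraction is nonnegative and integrates to one. Hence $\mathcal K\le1$ and $|\mathcal K''|\le-\mathcal K''(0)\equiv2C$. Equation (11) and $\sum_kB(u+k)=1$ also give $\mathcal K\ge-\beta/K_0>-0.07$. Together,

$$
\max\{1-Cu^2,\,-0.07\}\le\mathcal K(u)\le1 .\tag{12}
$$

The derivative of $D^2$ is $-16/\pi^2$ at $z=1/2$ and $-16/(27\pi^2)$ at $z=3/2$, so

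$$
C=\frac{16}{\pi^2}\,\frac{\alpha+26\beta/27}{K_0}=2.22 .\tag{13}
$$

## IV. Results

### A. The Hough map at the detection threshold

Let $\Psi_0=K_0\sum_jw_ja_j/\sigma\propto h_0^2$. This is the expected critical ratio of the unlensed signal to first order in its power. An overbar denotes an average over SFTs with weights $W_j\propto w_ja_j$.

Our main result is that the lensed Hough map has the same distribution as

$$
\boxed{\;\Psi_L(u)=\Psi_{\rm noise}(u)+\Psi_0\,[\mathcal M(u)+\mathcal I(u)]+\mathcal E(u)\;}\tag{14}
$$

where $\Psi_{\rm noise}$ is a noise-only map and

$$
\mathcal M(u)=\overline{\mu_1\mathcal K(u)+\mu_2\mathcal K(u+\delta)},\qquad
\mathcal I(u)=\overline{\sqrt{\mu^2-1}\;\mathcal X(u,\delta)\cos\varphi}\,.\tag{15}
$$

The kernel $\mathcal X$ is defined like $\mathcal K$, with the same $K_0$ and with $D^2(z)$ replaced by $D(z)D(z+\delta)$. For every template, every $N$ and every amplitude, the error obeys

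$$
\sigma_0\sqrt{\mathbb E\,\mathcal E^2}\le\sqrt E+\frac L2\sqrt{N_{\rm eff}}\,E^2+\alpha E\sqrt{1+1/\Delta\xi}\;.\tag{16}
$$

We derive this in three steps, one for each term of Eq. (16).

*Noise.* Represent each bin as a sum of $1+M$ exponentials, as in Sec. III B, and build $\Psi_{\rm noise}$ from the first exponential alone. The two peak indicators in SFT $j$ can differ only if one of three Poisson variables is nonzero, which has probability at most $E$. Given $(x_0,\xi)$, the differences are independent across SFTs, with means $p(\mathbf b_j)-p_0$ and variances at most $E$. So $\Psi_L-\Psi_{\rm noise}$ equals $\sum_jw_j[p(\mathbf b_j)-p_0]/\sigma$, up to a root-mean-square (rms) error of at most $\sqrt E/\sigma_0$.

*Nonlinearity.* By Eq. (10), dropping $r$ changes this sum by at most $LE^2/(2\sigma)$.

*Position within a bin.* The remaining linear term of SFT $j$ is a function of $x_j$ with period one, bounded by $w_j\alpha E/\sigma$. By Eqs. (4) and (11), the means of these terms sum to $\Psi_0(\mathcal M+\mathcal I)$. Let $\hat g_j(l)$ be their Fourier coefficients. Averaging over $x_0$ shows that the variance of their sum is

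$$
\sum_{l\ne0}\mathbb E_\xi\Big|\sum_j\hat g_j(l)\,e^{2\pi il(\xi j+X_j)}\Big|^2 .
$$

Each squared modulus has period one in $\xi$, with mean $\sum_j|\hat g_j(l)|^2$. The range of $\xi$ is covered by at most $\Delta\xi+1$ periods. By Parseval's identity, the variance is at most $(1+1/\Delta\xi)\,\alpha^2E^2/\sigma_0^2$. The triangle inequality now gives Eq. (16).

By the *threshold limit* we mean $N\to\infty$ and $N\Delta\xi\to\infty$ at fixed $\Psi_0$, with $Nw_j$, $\mu_j$ and $a_j/\sum_iw_ia_i$ bounded. Then $E=O(N^{-1/2})$ and all three terms of Eq. (16) vanish. The same construction serves every template. So Eq. (14) gives the limiting joint distribution over any fixed finite bank, including that of the loudest template.

### B. Interference and sidereal resonances

The term $\mathcal I$ averages to zero over the initial beat phase, for any trajectory. We now bound it at fixed phase, for the linear-delay model with stationary, uninterrupted data.

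The usual weights are $w_j\propto F_+^2+F_\times^2$. The antenna patterns contain harmonics of the sidereal frequency $f_\oplus$ up to the second [14], so

$$
W_j=\frac1N\sum_{n=-8}^8r_n\,e^{2\pi injf_\oplus T},\qquad |r_n|\le r_0\simeq1 .
$$

Put $\zeta_j=\sqrt{\mu_j^2-1}\,\mathcal X(u_j,\delta)$ and $V=|\zeta_N|+\sum_j|\zeta_{j+1}-\zeta_j|$. For slowly varying geometry, $V$ is at most of order $\mu$. The beat phase is $\varphi_j=\varphi_0-2\pi\nu Tj$. Summation by parts, with $|\sum_{j\le J}e^{2\pi ijx}|\le1/|\sin\pi x|$, gives

$$
|\mathcal I|\le V\sum_{n=-8}^8\frac{|r_n|}{N\,|\sin[\pi(\nu-nf_\oplus)T]|}\;.\tag{17}
$$

Interference therefore matters only near the lines $\nu=nf_\oplus$ (modulo $1/T$), which have width of order $1/T_{\rm obs}$. Midway between two lines, each contributes about $0.002\,|r_n|V$ in a 360-day run. The line $n=0$ is the static lens.

On the other lines the beat locks to the antenna pattern. For constant $y$ and small $\delta$, the resonant term in Eq. (15) gives

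$$
\mathcal M+\mathcal I\simeq\mu+|r_n|\sqrt{\mu^2-1}\,\cos(\varphi_0+\arg r_n).\tag{18}
$$

As an example, take a circularly polarized signal from the Galactic Center at LIGO Hanford (latitude $46.46^\circ$, arm azimuths $324^\circ$ and $234^\circ$). Then $a_j$ and $w_j$ are both proportional to $n_z^2+(n_x^2-n_y^2)^2/4$, where $\hat n$ is the source direction in the detector frame. At hour angles $0^\circ,30^\circ,\dots,330^\circ$ this function equals

$$
0.084,\ 0.105,\ 0.245,\ 0.267,\ 0.436,\ 0.767,\ 0.910,\ 0.775,\ 0.432,\ 0.155,\ 0.201,\ 0.239 .
$$

These values give

$$
|r_1|=0.72,\qquad N_{\rm eff}=0.67N,\qquad \chi\equiv\frac{\sum_jw_ja_j^2}{(\sum_jw_ja_j)^2}=1.23 .\tag{19}
$$

At $y=1$, Eq. (18) ranges from about $0.7$ to $2.0$, compared with $\mu=1.34$. A moving lens can therefore weaken a threshold signal even when hundreds of beat cycles are observed. For $f=100$ Hz and $D_{\rm SL}=0.1$ kpc, this resonance lies at $v\simeq176\ {\rm km\,s^{-1}}$.

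### C. Effective magnification

Define

$$
\mu_{\rm eff}=\max_u\mathcal M(u).\tag{20}
$$

In the threshold limit, $\Psi_{\rm noise}(u)$ is standard normal by the Lindeberg theorem. Suppose $\mathcal I\to0$, as Eq. (17) ensures off resonance. The best template then crosses a threshold $\Psi_*$ with limiting probability $\Phi(\mu_{\rm eff}\Psi_0-\Psi_*)$, where $\Phi$ is the normal distribution function. This single-template efficiency is the quantity used in analytic sensitivity estimates [3–5]. Since $\Psi_0\propto h_0^2$, the amplitudes detectable at any given confidence satisfy

$$
h_0^{L}=h_0^{U}/\sqrt{\mu_{\rm eff}}\;.\tag{21}
$$

To bound $\mu_{\rm eff}$, introduce the centroid offset and the variance of the image frequencies,

$$
d=\overline{\mu_2\delta}/\bar\mu,\qquad s^2=\overline{\mu_1d^2+\mu_2(\delta-d)^2}\,/\bar\mu .
$$

For constant $\delta$ one has $s^2=\frac14\delta^2(1-\bar\mu^{-2})$. We apply the lower bounds of Eq. (12) at the constant offsets $u=-d$ and $u=0$, and the upper bound at arbitrary $u$. With $\mu_1=1+\mu_2$, this gives

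$$
\boxed{\;\max\{\bar\mu\,(1-Cs^2),\ 1+0.93\,\bar\mu_2\}\le\mu_{\rm eff}\le\bar\mu\;}\tag{22}
$$

Slow beats thus return almost the total magnification. However fast the beat, the search retains nearly the whole primary image, and $\mu_{\rm eff}>1$.

The grid of Ref. [10] has $0.1\le y_0\le1$, $D_{\rm SL}\ge0.1$ kpc and outward speeds up to $500\ {\rm km\,s^{-1}}$. For outward motion $\bar\mu\le\mu(y_0)$, so $s\le\delta/(y_0^2+2)$. This bound is largest at $y_0=0.1$, $D_{\rm SL}=0.1$ kpc and the highest speed:

- At 100 Hz ($T=7178$ s), $\delta=0.212$ and $Cs^2<0.025$.
- At 500 Hz ($T=3210$ s), $\delta=0.475$ and $Cs^2<0.124$.

Replacing $\mu_{\rm eff}$ by $\bar\mu$ in Eq. (21) therefore changes the strain by less than 1.3% and 7%, respectively. This holds over the whole grid and for every source orientation.

**Finite observing time.** Equation (16) establishes the limit but is numerically weak for a one-year run. A sharper bound holds for the expected statistic.

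Take $\delta$ constant and average over the initial beat phase. Let $U'$ be an unlensed signal of amplitude $\sqrt{\bar\mu}\,h_0$ at the centroid frequency, and put $\Psi'=\bar\mu\Psi_0$. At the centroid template, for every $N$ and every amplitude,

$$
\frac{|\mathbb E\Psi_L-\mathbb E\Psi_{U'}|}{\Psi'}\le Cs^2+\frac{\Gamma(\gamma)\,\chi\,\Psi'}{\sqrt{N_{\rm eff}}},\tag{23}
$$

where

$$
\Gamma(\gamma)=\tfrac14(1+\gamma)^2+\left(1+\tfrac\gamma2\right)(\gamma+8s^2).
$$

Here $\gamma$ is the rms of $e_j=|\mu_j/\bar\mu-1|$ with weights proportional to $w_ja_j^2$.

The term $Cs^2$ bounds the difference of the linear parts, by Eq. (12). To compare the remainders, write the lensed powers as $\mathbf b^0+\mathbf b^1\cos\varphi$ and those of $U'$ as $\mathbf b'$. Both $\|\mathbf b^0\|$ and $\|\mathbf b^1\|$ are at most $a_j\mu_j$, and $\|\mathbf b'\|\le a_j\bar\mu$. Equation (10) gives

$$
|\mathbb E_\varphi\, r(\mathbf b^0+\mathbf b^1\cos\varphi)-r(\mathbf b^0)|\le\tfrac L4a_j^2\mu_j^2,
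$$

$$
|r(\mathbf b^0)-r(\mathbf b')|\le\tfrac L2a_j(\mu_j+\bar\mu)\,\|\mathbf b^0-\mathbf b'\| .
$$

In SFT $j$, each image magnification differs from its mean by $(\mu_j-\bar\mu)/2$. For the mean magnifications, the first-order term of a Taylor expansion about the centroid cancels. Averaging over $z$ therefore gives

$$
\mathbb E\|\mathbf b^0-\mathbf b'\|\le a_j\bar\mu\Big[e_j+\tfrac12s^2\int_{-\infty}^{\infty}|(D^2)''|\,dz\Big].
$$

The Cauchy–Schwarz inequality and Parseval's identity give

$$
\tfrac12\int|(D^2)''|\,dz\le\|D'\|_2^2+\|D\|_2\|D''\|_2=\pi^2\Big(\tfrac13+\tfrac1{\sqrt5}\Big)<8 .
$$

The mean remainders in SFT $j$ thus differ by at most $La_j^2\bar\mu^2\Gamma(e_j)$. Since $\Gamma$ is quadratic with positive coefficients, its weighted mean is at most $\Gamma(\gamma)$. Summing with weights $w_j/\sigma$ and using $L\sigma_0/K_0^2<1$ proves Eq. (23).

For the most strongly modulated 100 Hz configuration above, $N=4334$, $s^2=0.011$ and $\gamma=0.13$. With Eq. (19) and $\Psi'=5$, the right side of Eq. (23) is below $0.09$. This is a worst-case error in the critical ratio, and it corresponds to roughly half as much in strain.

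### D. Dependence on velocity and signal strength

**Velocity.** The weights $W_j$ repeat daily, so for slow motion $\bar\mu$ reduces to the ordinary time average. For radial motion from $y_0$ to $y_1$,

$$
\bar\mu\simeq\frac1{y_1-y_0}\left[\sqrt{y^2+4}-\operatorname{arsinh}\frac2y\right]_{y_0}^{y_1}.\tag{24}
$$

Table I applies this to the geometry with which Ref. [10] illustrated the velocity dependence.

*Table I. Bounds from Eq. (22) for $y_0=0.1$ and $D_{\rm SL}=0.1$ kpc, where $\mu(y_0)=10.04$. The upper bound on $\mu_{\rm eff}$ is $\bar\mu$. Negative $v$ denotes inward motion.*

| $v$ (km s$^{-1}$) | $y_1$ | $\bar\mu$ | Lower bound, 100 Hz | Lower bound, 500 Hz |
|---|---|---|---|---|
| 100 | 0.111 | 9.52 | 9.50 | 9.46 |
| 300 | 0.134 | 8.66 | 8.58 | 8.27 |
| 500 | 0.156 | 7.98 | 7.78 | 6.99 |
| −500 | 0.044 | 14.72 | 14.34 | 12.88 |

Between 100 and 500 km s$^{-1}$, the drift of the source lowers $\bar\mu$ by 16%. The frequency splitting costs at most 2.5% at 100 Hz and 12.4% at 500 Hz. At threshold the drift is therefore the larger effect, and for inward motion the sensitivity improves. Reference [10] ranked the two effects the other way. Its example lies well above threshold, where Table I does not apply quantitatively.

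**Arbitrary amplitude.** The exact mean peak probability in one SFT is

$$
R(a,u)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\int_{u-1/2}^{u+1/2}p\big(aS(z),aS(z-1),aS(z+1)\big)\,dz .\tag{25}
$$

Summing over SFTs with weights $w_j$ gives the mismatch (7) at any signal strength.

The function $R$ is smooth and even under $(u,\delta)\to(-u,-\delta)$. At $\delta=0$ we have $S=G\,D^2$, where $G=\mu+\sqrt{\mu^2-1}\cos\varphi$. Laplace's integral for the Legendre polynomials states that $\mathbb E_\varphi G^n=P_n(\mu)$. The unlensed response at $u=0$ is an entire function $\sum_nk_na^n$. For $|u|\le|\delta|$ it follows that

$$
R=\sum_nk_n\,a^nP_n(\mu)+O(\delta^2).\tag{26}
$$

Two-image lensing thus replaces $\mu^n$ by $P_n(\mu)$. Rescaling works at threshold because $P_1(\mu)=\mu$. It ceases to be exact for stronger signals because $P_2(\mu)=\mu^2+(\mu^2-1)/2$. Equation (26) also shows that at any fixed amplitude the splitting enters at order $v^2$, whereas the drift enters at order $v$.

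**Weak and loud limits.** If $0<|\delta_j|<1$ for all $j$, as on the whole grid of Ref. [10], then

$$
\lim_{h_0\to0}m=1-\mu_{\rm eff}<0,\qquad m_\infty\equiv\lim_{h_0\to\infty}m>0 .\tag{27}
$$

The net losses found in some simulated configurations therefore occur in all of them once the signal is loud enough.

The first limit follows from Eqs. (9), (10) and (22). For the second, let $a\to\infty$ in Eq. (25). The integrand tends to one where $S(z)>S(z\pm1)$, and to zero where either inequality is reversed. Ties are isolated, since $S$ is analytic and not periodic. Convergence to the limit $R_\infty(u)$ is uniform for bounded $u$, because $|\partial_uR|\le1$. Without lensing, $R_\infty(0)=1$. It therefore suffices to show that $R_\infty(u)<1$ for every $u$ with lensing.

Suppose $R_\infty(u)=1$, and put $z_\pm=u\pm\frac12$. Continuity forces $S(z_-)=S(z_+)$ for every $\varphi$. By Eq. (4), the product $D(z)D(z+\delta)$ and the sum $\mu_1D^2(z)+\mu_2D^2(z+\delta)$ must each agree at $z_-$ and $z_+$. There are two cases.

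1. Neither $z_-$ nor $z_-+\delta$ is an integer. Equality of the products gives $z_-(z_-+\delta)=z_+(z_++\delta)$, so $u=-\delta/2$. Equality of the sums then gives $(\mu_1-\mu_2)\left[D^2(\frac{1+\delta}2)-D^2(\frac{1-\delta}2)\right]=0$. This is false, since $D$ decreases strictly on $[0,1]$.

2. One of them is an integer, say $z_-$; the other choice is treated in the same way. The product vanishes at one end, hence at both. Since $D(z_\pm+\delta)\ne0$, we get $D(z_\pm)=0$. Equality of the sums then gives $z_-+\delta=-\frac12$. So $z_-$ is $-1$ or $0$, which contradicts $D(0)=1$.

This proves Eq. (27).

For constant $y$ and small constant $\delta$, the loss has the closed form

$$
m_\infty=\frac{|\delta|}{\pi(1-p_0)}\arcsin\frac2{y^2+2}+O(\delta^2).\tag{28}
$$

To derive it, expand Eq. (4) using $\mu_1-\mu_2=1$:

$$
S(z)=G\,D^2(z+q\delta)+O(\delta^2),\qquad q=\tfrac12(1-1/G).
$$

At fixed $y$ this holds uniformly in $\varphi$, together with its $z$ derivative. The crossings of $D^2(z)$ with $D^2(z\mp1)$ at $z=\pm\frac12$ are simple. Within $|z|\le\frac34$, peaks therefore occur on an interval with ends $\pm\frac12-q\delta+O(\delta^2)$. For $|u|\le\frac14$,

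$$
R_\infty(u)=1-\mathbb E_\varphi|u+q\delta|+O(\delta^2),
$$

while larger offsets give at most $\frac34+o(1)$. The best offset is the median of $-q\delta$, attained at $G=\mu$. Finally, $\int_0^\pi d\varphi/G=\pi$ and $\int_0^{\pi/2}d\varphi/G=\arccos[2/(y^2+2)]$ give

$$
\mathbb E_\varphi\left|\frac1G-\frac1\mu\right|=\frac2\pi\arcsin\frac2{y^2+2}.
$$

Equation (28) follows from $m_\infty=(1-\max_uR_\infty)/(1-p_0)$. The expansion is useful for $|\delta|\ll y$.

### E. Populations and upper limits

Let $\varepsilon_U(h_0)$ be the unlensed best-template efficiency at a given source orientation. In the threshold limit, a non-resonant population with lensing-parameter distribution $\Pi$ has

$$
\varepsilon_L(h_0)=\int\varepsilon_U\big(\sqrt{\mu_{\rm eff}}\,h_0\big)\,d\Pi .\tag{29}
$$

Reference [10] uses the density $2y_0$ on $[0,1]$. When drift and splitting are small, $\mu_{\rm eff}\simeq\mu(y_0)$. Inverting Eq. (1) then gives the distribution of the weak-signal mismatch,

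$$
\Pr(m<1-x)\simeq2\left(\frac{x}{\sqrt{x^2-1}}-1\right),\qquad x\ge\frac3{\sqrt5}.\tag{30}
$$

Its median is $-2/3$ and its mean is $1-\sqrt5$. It contains neither $v$ nor $D_{\rm SL}$, consistent with the small differences among the six simulated populations.

Equation (22) also gives a statement that needs no prior. Every non-resonant source that stays within $y\le y_*$ has

$$
h_0^L\le\frac{h_0^U}{\sqrt{1+0.93\,\mu_2(y_*)}}\;.\tag{31}
$$

The factor is independent of orientation, so the bound survives marginalization over $\iota$ and the polarization angle.

The O3 Galactic Center limit [3] was computed from a weak-signal formula [5], in which the excess count is proportional to the signal power in the tracked bin. In that description the kernel, normalized to its maximum, satisfies $0\le\mathcal K\le1$ for any window and coherence time. The argument for Eq. (22) then gives $\bar\mu_1\le\mu_{\rm eff}\le\bar\mu$. Table II lists the resulting estimates.

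*Table II. The 95% limit $7.6\times10^{-26}$ near 142 Hz [3], converted to a limit on the unlensed amplitude of a non-resonant source at nearly constant $y$.*

| $y$ | Any splitting (uses $\mu_1$) | Small splitting (uses $\mu$) |
|---|---|---|
| 1.0 | $7.0\times10^{-26}$ | $6.6\times10^{-26}$ |
| 0.5 | $6.0\times10^{-26}$ | $5.1\times10^{-26}$ |
| 0.1 | $3.2\times10^{-26}$ | $2.4\times10^{-26}$ |

These values inherit the approximations of the published estimate. The prefactor of the underlying formula has since been corrected [15], which does not affect the ratios.

## V. Summary and Discussion

We have derived the response of a Hough search to a CW lensed by Sgr A*. At threshold, the lensed map is given by Eq. (14), with the error bound (16). Away from resonances, the strain sensitivity improves by $\sqrt{\mu_{\rm eff}}$, and Eq. (22) confines $\mu_{\rm eff}$ between explicit bounds. Within the model, this replaces the injection campaign over lensing parameters proposed by Sharma et al. [10].

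The results also account for the trends in their simulations. The dependence on signal strength comes from the nonlinear terms of Eq. (26), which vanish in the threshold limit. Losses for sufficiently loud signals occur whenever the images are split by a nonzero fraction of a bin. The velocity trend at threshold in Table I is mostly due to the assumed outward motion. Rescaling fails near the sidereal resonances, where the response depends on the beat phase and hence on the Morse phase.

The treatment has three limits. First, it assumes Gaussian noise of known spectrum and a pure tone in each SFT. Windowing, or frequency drift within an SFT, changes the kernel and its constants. Second, the statement about detection probabilities is asymptotic; at finite $N$, our sharper bound (23) concerns the expected critical ratio. Third, we have treated only the Hough stage. Gaps in real data change the spectrum of the weights and can add resonances, which Eq. (15) covers but Eq. (17) does not. Vetoes and follow-up stages would still need to be checked for lensed signals.
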